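\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\St}{\mathsf{S}_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{A One-Particle Principle for Branching Processes\\
and Optimal Survival among Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We condition a continuous-time branching Markov process on any event that is preserved when branches are cut off, such as the avoidance of a trap field. We prove that the process remains a single particle until the event has ceased to be rare. The estimate has an optimal constant and holds for every motion, branching rate and trap field. It also gives the probability of the event, up to universal constants, as a one-particle expectation.

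We then determine the optimal survival strategy in two models. Among Poissonian traps that diffuse, a surviving branching Brownian motion has $\exp[(c_1+o(1))\sqrt t\,]$ particles at time $t$ when $d=1$ and the intensity is high, $t^{(c_2+o(1))/\log\log t}$ particles when $d=2$, and a tight number of particles when $d\ge3$. Both constants are explicit. For a branching diffusion with inward drift among static traps, we find the crossover asked about by Engl\"ander and den Hollander.

\medskip\noindent
\emph{Keywords:} Branching Markov process, Poissonian traps, Moving traps, Lower deviations, Optimal survival strategy.\quad \emph{MSC:} 60J80, 60K37, 60F10.
\end{abstract}

\section{Introduction}

Branching Brownian motion (BBM) conditioned to avoid a Poissonian trap field is the subject of \cite{E2000,E2003,OCE,OE}. These works show that the system often pays for survival by not reproducing, and \"Oz and Engl\"ander \cite{OE} proved for two particular fields that the suppression is then complete: only one particle is present. How general is this phenomenon, and when does the suppression end? We show that it needs no assumption on the motion or on the traps, and that it lasts until survival has become likely. This turns survival problems for branching systems into problems about one particle, and we solve two of them.

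The model has the following two ingredients.

\medskip
{\bf 1. Branching process:} Let $X$ be a c\`adl\`ag process in a Polish space, started at a fixed point. We assume that it is Markov, not necessarily homogeneous in time, with respect to the usual augmentation $(\mathcal F_s)$ of its natural filtration. Particles move independently according to the law of $X$. A particle at $x$ at time $s$ branches at rate $\beta(s,x)\ge0$, and is then replaced at $x$ by $k\geq2$ children with probability $p_k(s,x)$. (Deaths are allowed in Section~\ref{sec:death}.) We only require that these functions be measurable and that
\[A_s:=\int_0^s\beta(h,X_h)\dd h<\infty .\]
Let $Z$ be the resulting tree of trajectories, $P$ its law, $|Z(s)|$ the population at time $s$, and $\tau\in(0,\infty]$ the first branching time. We regard the trajectory of the initial particle as the first part of an infinite trajectory $X$, so that $P(\tau>s\mid X)=e^{-A_s}$.

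\medskip
{\bf 2. Trap field:} A trap field is a family $(K_s)_{s\ge0}$ of closed sets, possibly random, and independent of $Z$. In our applications $K_s\subset\mathbb R^d$ is the union of the closed balls of radius $r>0$ around the points of a Poisson process of constant intensity $l>0$. These centers are either \emph{static} or \emph{moving}. In the second case they perform independent standard Brownian motions. We write $\PP$ for the annealed law, that is, the joint law of $Z$ and the traps.

\begin{definition}[Survival]
Let $\St$ be the event that no particle is in $K_s$ at any time $s\le t$. Let $q_t$ be the annealed probability of the same event for the non-branching particle $X$. We call $D_t:=(t-\tau)_+$ the \emph{branching window}.
\end{definition}

\begin{definition}[Hereditary event]
On $\{\tau<\infty\}$, let $Z^{(i)}$ be the tree obtained by erasing all children of the initial particle except the $i$th, together with their descendants, and merging the $i$th child with its parent into one particle. A measurable set $S$ of trees is \emph{hereditary} if $Z\in S$ and $\tau<\infty$ imply that $Z^{(i)}\in S$ for every $i$.
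\end{definition}

For each realization of the traps, $\St$ is hereditary. So is every event $\{Y\le y\}$ where $Y$ cannot increase when branches are erased. Examples of such $Y$ are the maximal displacement, the number of particles in a set, the volume of a neighborhood of the range, and the limit of an additive martingale.

The first of the next two results is our starting point, and the second is an input to our proofs.

\begin{thma}[Static traps; \cite{OE}]
For a BBM among static traps in $d\geq2$, with constant branching rate and an offspring law of finite mean, $D_t/t\to0$ in probability under $\PP(\,\cdot\mid\St)$.
\end{thma}

\begin{thmb}[One particle among moving traps; \cite{PSSS}]
Let $X$ be a standard Brownian motion among moving traps, and put $F(t):=-\log q_t$. As $t\to\infty$,
\[F(t)\sim l\sqrt{8t/\pi}\quad(d=1),\qquad F(t)\sim\frac{2\pi lt}{\log t}\quad(d=2),\qquad F(t)\asymp t\quad(d\ge3).\]
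\end{thmb}

The exponential decay rate of $\PP(\St)$ in a uniform static field was found by Engl\"ander \cite{E2000}. Engl\"ander and den Hollander \cite{E2003} discovered a crossover between free and suppressed branching in a radially decaying field, and general offspring laws were treated in \cite{OCE}. It was also asked in \cite{E2003} whether a crossover occurs in a uniform field when the particles have an inward drift of order $|x|^{d-1}$, and what the optimal strategy is then. Theorem~\ref{thm:drift} answers this for $d\ge2$. Theorem~A and its analogue for decaying fields are proved in \cite{OE} by a bootstrap that starts from the known decay rates, and they locate the end of the suppression on the scale $t$.

Delayed branching is also familiar from lower deviation problems. It is the heuristic behind the work of M\"orters and Ortgiese \cite{MO}, and it was established for Galton--Watson trees with a small martingale limit in \cite{BGMS}. For a BBM with a small maximum it appears in Derrida and Shi \cite{DS}, and Chen, He and Mallein \cite{CHM} obtained the joint limit law of the time and place of the first branching; see also \cite{BH}. In their own settings several of these results are more precise than Theorem~\ref{thm:main}, but they rest on estimates specific to the event. We know of no earlier statement that is uniform over processes and events.

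For one particle among moving traps we refer to \cite{BB,DGRS,O,PSSS}. As far as we know, the branching version of this problem has not been studied.

Section~\ref{sec:results} contains the statements. The general principle is proved in Section~\ref{sec:main}. Section~\ref{sec:single} studies the density of moving traps around one surviving particle, and Section~\ref{sec:proofs} completes the two applications. In Section~\ref{sec:death} the principle is extended to processes that can die out.

\section{Results}\label{sec:results}

Given a hereditary event $S$, put
\[u_s:=P(S\mid\mathcal F_s,\ \tau>s).\]
Precisely, $u_s$ is the probability of obtaining a tree in $S$ when the path $X|_{[0,s]}$ is continued by a new copy of the process, started from one particle at $(s,X_s)$. We shall see that $u$ has a c\`adl\`ag version, and we use that version in (ii) below.

\begin{theorem}[One-particle principle]\label{thm:main}
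Let $S$ be hereditary.
\begin{enumerate}
\item[(i)] For every $0<\eps<1$,
\begin{equation}\label{eq:main}
P(S,\ \tau<\infty,\ u_\tau\le\eps)\le\frac{2\eps}{1+\eps}\,P(S).
\end{equation}
For each $\eps$, the constant is the best possible.
\item[(ii)] Let $\sigma:=\inf\{s\geq0:u_s\ge1/2\}$. Then
\[\tfrac12\,E\big[e^{-A_\sigma};\sigma<\infty\big]\le P(S)\le3\,E\big[e^{-A_\sigma};\sigma<\infty\big].\]
\end{enumerate}
\end{theorem}

\begin{remark}
However small $P(S)$ may be, the initial particle alone brings the system to a state from which $S$ has probability of order one. For $S=\{Y\le y\}$, the time $\sigma$ is the first time at which a conditional median of $Y$ is at most $y$. Thus (ii) says that the medians determine the entire lower tail of $Y$, up to universal constants. Since the inequalities are linear in $P$, they can be averaged over any random environment, with $u$ denoting the quenched probability.
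\end{remark}

In the next two theorems, $\beta>0$ and $(p_k)_{k\ge2}$ are constant, the process starts at the origin, and
\[m:=\sum_k(k-1)p_k<\infty,\qquad v:=\sqrt{2\beta m}.\]
Statements about $D_t$ and $|Z(t)|$ are meant in probability under $\PP(\,\cdot\mid\St)$ as $t\to\infty$. They are therefore optimal survival strategies in the sense of \cite{OE}. Let $\chi$ be a standard normal variable.

\begin{theorem}[Survival among moving traps; $d\ge1$]\label{thm:moving}
Let $Z$ be a BBM among moving traps.
\begin{enumerate}
\item[(i)] Let $d=1$ and $l_{cr}:=\beta/(2v)$. If $l<l_{cr}$, then $t^{-1}\log\PP(\St)\to-2lv$ and $D_t\sim t$. If $l>l_{cr}$, define $y_*$ by $P(|\chi|\le y_*)=l_{cr}/l$. Then
\[\log\PP(\St)=-\beta t-(1+o(1))\,e^{-y_*^2/2}\,l\sqrt{8t/\pi},\]
\[D_t\sim y_*\sqrt t/v,\qquad \log|Z(t)|\sim y_*\sqrt{\beta mt/2}.\]
\item[(ii)] Let $d=2$. Then
\[\PP(\St)=e^{-\beta t}q_t\exp\Big[\Big(\frac{\beta}{12\pi lm}+o(1)\Big)\frac{\log t}{\log\log t}\Big],\]
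\[D_t\sim\frac1{6\pi lm}\,\frac{\log t}{\log\log t},\qquad\log|Z(t)|\sim\frac{\beta}{6\pi l}\,\frac{\log t}{\log\log t}.\]
\item[(iii)] Let $d\ge3$. Then $\PP(\St)\asymp e^{-\beta t}q_t$, and both $D_t$ and $|Z(t)|$ are tight.
\end{enumerate}
\end{theorem}

\begin{remark}
In (i), branching multiplies the Bray--Blythe constant \cite{BB} of Theorem~B by $e^{-y_*^2/2}$, a factor that vanishes as $l\downarrow l_{cr}$. Part (ii) rests on a new estimate for one particle, Proposition~\ref{prop:planar}, in which the traps within distance about $\log t$ of the particle have effective density $\frac32\,l\log\log t/\log t$.
\end{remark}

Let $\omega_d$ be the volume of the unit ball.

\begin{theorem}[Survival with an inward drift; $d\geq2$]\label{thm:drift}
Let the traps be static and let the motion have generator $\frac12\Delta-\nabla W\cdot\nabla$. Suppose that $W$ is smooth and radial, with radial derivative asymptotic to $\kappa|x|^{d-1}$ as $|x|\to\infty$, where $\kappa>0$ and $d\ge2$. Put $l_{cr}:=2\kappa/(d\,\omega_dm)$.
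\begin{enumerate}
\item[(i)] If $l<l_{cr}$, then $t^{-1}\log\PP(\St)\to-\beta l/l_{cr}$ and $D_t\sim t$.
\item[(ii)] If $l>l_{cr}$, then
\[\PP(\St)=e^{-\beta t}\,t^{-(l/l_{cr}-1)/m+o(1)},\qquad D_t\sim\frac{\log t}{\beta m},\qquad|Z(t)|=t^{1+o(1)}.\]
\end{enumerate}
\end{theorem}

We do not treat the cases $l=l_{cr}$. Below, $c$ and $C$ are positive constants that do not depend on $t$ and may change from line to line.

\section{The first branching on a hereditary event}\label{sec:main}

The idea is that two particles must each achieve $S$, so that branching at least squares the conditional probability of $S$. We combine this with a suitable concave function of $u$. It is built from $x/(1-x)$, the classical Koenigs function which linearizes the generating functions of the Yule process.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}}

Let $g_s$ be the probability of $S$ when the initial particle follows $X|_{[0,s]}$ and branches at time $s$. In that situation $Z^{(1)}$ and $Z^{(2)}$ are independent, and each belongs to $S$ with probability $u_s$. As $S$ is hereditary,
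\begin{equation}\label{eq:square}
0\le g_s\le u_s^2 .
\end{equation}
Let $g_\infty$ be the indicator that the unbranched path $X$ belongs to $S$. The usual decomposition at the first branching and the Markov property give, for each $s$, almost surely,
\[e^{-A_s}u_s+\int_0^se^{-A_h}g_h\dd A_h=E\Big[\int_0^\infty e^{-A_h}g_h\dd A_h+e^{-A_\infty}g_\infty\ \Big|\ \mathcal F_s\Big]=:M_s.\]
Take a c\`adl\`ag version of the bounded martingale $M$, and the corresponding version of $u$. By Fubini's theorem this changes $u$ only on a Lebesgue-null set of times. Since $A$ is absolutely continuous, $u_\tau$ is almost surely unchanged, and \eqref{eq:square} holds $\mathrm dA$-almost everywhere. Now $u$ is a semimartingale with $u_0=P(S)$ and
\begin{equation}\label{eq:du}
\mathrm du_s=(u_s-g_s)\dd A_s+e^{A_s}\dd M_s .
\end{equation}

\smallskip
\emph{Proof of \eqref{eq:main}.} Define
\[H(x):=\begin{cases}x/(1-x),&0\le x\le\eps,\\(x-\eps^2)/(1-\eps)^2,&\eps\le x\le1,\end{cases}\qquad G(x):=x-\frac{1-\eps}{1+\eps}\,H(x).\]
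The second piece of $H$ is tangent to the first, so $G$ is concave and $C^1$. Also $G(0)=G(1)=0$. Hence
\begin{equation}\label{eq:G}
0\le G(x)\le G'(0)\,x=\frac{2\eps}{1+\eps}\,x .
\end{equation}
We claim that
\begin{equation}\label{eq:key}
G(x)-(x-g)G'(x)\ge g\,\mathbf 1_{\{x\le\eps\}}\qquad\text{for }0\le x\le 1,\ 0\le g\le x^2 .
\end{equation}
For $x>\eps$ this holds because $G\ge0$ and $G'\le0$ there. For $x\le\eps$, both sides are affine in $g$. At $g=0$ the inequality follows from concavity. At $g=x^2$ it is an equality, because $x(1-x)H'(x)=H(x)$.

By the Meyer--It\^o formula for concave functions \cite[Ch.~IV]{Pr}, the process $G(u_s)-\int_0^sG'(u_{h-})\dd u_h$ is nonincreasing. Using \eqref{eq:du} and integrating by parts, we get
\[e^{-A_s}G(u_s)+\int_0^se^{-A_h}\big[G(u_h)-(u_h-g_h)G'(u_h)\big]\dd A_h\le G(u_0)+\int_0^sG'(u_{h-})\dd M_h .\]
The last integral has mean zero, since $G'$ and $M$ are bounded. Take expectations, apply \eqref{eq:G} and \eqref{eq:key}, and let $s\to\infty$. This gives
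\[P(S,\ \tau<\infty,\ u_\tau\le\eps)=E\int_0^\infty e^{-A_h}g_h\mathbf 1_{\{u_h\le\eps\}}\dd A_h\le G(u_0)\le\frac{2\eps}{1+\eps}\,P(S).\]

\smallskip
\emph{Optimality.} Consider dyadic branching at rate $1$ on the space $\{0,1\}$. Particles stay at $0$ until a time $t_0$, and after that they jump at rate $\eps$ to the absorbing state $1$. Let $S$ be the hereditary event that state $0$ is eventually empty. After $t_0$, the population at $0$ is a linear birth and death process with extinction probability $\eps$ per particle. Thus $u_s\le\eps$ when $X_s=0$, and $u_s=1$ when $X_s=1$. Moreover,
\[P(S)=E\big[\eps^{|Z(t_0)|}\big]=\frac{\eps e^{-t_0}}{1-\eps+\eps e^{-t_0}},\qquad P(S,\ u_\tau>\eps)=\frac{\eps e^{-t_0}}{1+\eps}.\]
So $P(u_\tau\le\eps\mid S)\to2\eps/(1+\eps)$ as $t_0\to\infty$.

\smallskip
\emph{Proof of (ii).} Optional stopping of $M$ gives $P(S,\tau>\sigma)=E[e^{-A_\sigma}u_\sigma;\sigma<\infty]$. Since $P(\tau=\sigma<\infty)=0$, part (i) with $\eps=1/2$ yields
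\[P(S,\ \tau\le\sigma,\ \tau<\infty)\le\tfrac23P(S).\]
By martingale convergence, $u_s\to g_\infty\in\{0,1\}$ on $\{A_\infty<\infty\}$. Therefore $P(S,\tau=\sigma=\infty)=E[e^{-A_\infty}g_\infty;\sigma=\infty]=0$. Altogether,
\[\tfrac13P(S)\le E[e^{-A_\sigma}u_\sigma;\sigma<\infty]\le P(S).\]
It remains to note that $1/2\le u_\sigma\le1$ by right-continuity.\qed

\medskip
The next lemma is the form in which we apply the principle. Here $u$ is the quenched process associated with $\St$.

\begin{lemma}[Reduction to one particle]\label{lem:red}
Let $\beta$ and $(p_k)$ be constant, with $m<\infty$. Fix $0<\eps\le1/4$ and put $h_t(s):=\PP(u_{t-s}>\eps)$, so that $h_t(s)\le q_{t-s}$.
\begin{enumerate}
\item[(a)] We have $\PP(\St,D_t=0)=e^{-\beta t}q_t$, and for every Borel set $I\subseteq(0,t]$,
\[\PP(\St,\ D_t\in I)\le2\eps\,\PP(\St)+\beta e^{-\beta t}\int_Ie^{\beta s}h_t(s)\dd s .\]
\item[(b)] $\displaystyle q_t\le e^{\beta t}\,\PP(\St)\le2q_t+2\beta\int_0^te^{\beta s}h_t(s)\dd s$.
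\item[(c)] Under $\PP(\,\cdot\mid\St)$, if $D_t\to\infty$ then $\log|Z(t)|\sim\beta mD_t$, and if $D_t$ is tight then so is $|Z(t)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The time $\tau$ is exponential and independent of $X$ and of the traps. So (a) follows by averaging \eqref{eq:main}, and (b) follows from (a) with $I=(0,t]$.

For (c), let $f$ be the offspring generating function. Given $X$, $\tau$ and the traps, the probability of $\St$ is $f(u_\tau)$. Hence $\PP(u_\tau>\eps)\le\PP(\St)/f(\eps)$. If an event $\mathcal B$ has conditional probability at most $\delta$ given $X$, $\tau$ and the traps, it follows that
\[\PP(\mathcal B\mid\St)\le2\eps+\delta/f(\eps).\]
Apply this to $\mathcal B=\{D_t\le n,\ |Z(t)|>n'\}$ with $n'$ large, and to
\[\mathcal B=\{D_t>n,\ |D_t^{-1}\log|Z(t)|-\beta m|>\delta'\}\]
with $n$ large. In both cases $\delta$ can be taken arbitrarily small, because the unconditioned population is finite and satisfies $s^{-1}\log|Z(s)|\to\beta m$ almost surely \cite{AN}. Finally let $\eps\to0$.
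\end{proof}

To show that $D_t$ avoids a set $I=I_t$, it is thus enough to show, for each fixed $\eps$, that the last term in (a) is $o(\PP(\St))$.

About BBM we shall only need two facts on its typical behavior. For $0<\delta<1$, as $s\to\infty$,
\begin{gather}
P\big(\text{all particles stay in }B(0,(1+\delta)vs)\text{ up to time }s\big)\to1,\label{eq:outer}\\
\inf_{|y|\le(1-\delta)vs}P\big(\text{some particle is in }B(y,r)\text{ at time }s\big)\to1.\label{eq:inner}
\end{gather}
The first is the standard first moment bound. The second is the spreading theorem of Aronson and Weinberger \cite{AW} for the KPP equation, which the probability in \eqref{eq:inner} solves \cite{McK}. By \eqref{eq:inner}, there is $s_0=s_0(\delta,\eps)$ such that for $s_0\le s\le t$,
\begin{equation}\label{eq:hole}
h_t(s)\le\PP\left(\begin{array}{c}X\text{ survives up to time }t-s\text{, and at time $t$ there}\\ \text{is no trap center in }B(X_{t-s},(1-\delta)vs)\end{array}\right).
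\end{equation}

\begin{remark}
For static traps, \eqref{eq:hole} gives $h_t(s)\le e^{-cs^d}$ for $s\ge s_0$. Since $q_t=e^{-o(t)}$ by \cite{DV}, Theorem~A follows at once from Lemma~\ref{lem:red}.
\end{remark}

\section{Moving traps around one surviving particle}\label{sec:single}

In this section $X$ is a standard Brownian motion among moving traps, and $\varphi_h$ is the centered Gaussian density with covariance $h\,\mathrm{Id}$. The \emph{mass} of a set of trap trajectories is its measure under Brownian motion started from Lebesgue measure. A trap $\xi$ is in \emph{contact} with $X$ at time $s$ if $|\xi_s-X_s|\le r$.

Let $V_t=V_t(X)$ be the mass of the trajectories that have a contact by time $t$. Then $q_t=E[e^{-lV_t}]$, and the law of $X$ given survival is
\[Q_t(\mathrm dX):=q_t^{-1}e^{-lV_t}P(\mathrm dX).\]
Given $X$ and survival, the trap centers at time $t$ form a Poisson process, whose intensity we denote by $l\rho_t(y)\dd y$. Let $\Lambda_t(\mathrm dh,\mathrm dz)$ be the mass of the trajectories whose first contact occurs at time $t-h$, at position $z$. The strong Markov property gives
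\begin{equation}\label{eq:rho}
1-\rho_t(y)=\int\varphi_h(y-z)\,\Lambda_t(\mathrm dh,\mathrm dz).
\end{equation}
We write $\int w\dd\Lambda_t$ for the integral of a function $w$ of $h$ alone.

We will estimate $\rho_t$ by asking how well the particle could survive for an additional time $\theta$. Put
\[Y_\theta:=E\big[e^{-l(V_{t+\theta}-V_t)}\mid\mathcal F_t\big].\]
Here $V_{t+\theta}-V_t$ is the measure of the trajectories, started from $\rho_t(y)\dd y$, that have a contact with the continuation of $X$ within time $\theta$. By definition,
\begin{equation}\label{eq:Y}
Q_t[Y_\theta]=e^{-(F(t+\theta)-F(t))}.
\end{equation}
Let $\lambda_t:=F(t)/t$. The next lemma uses the reversibility of the traps seen from the particle, a property also exploited in \cite{Re}.

\begin{lemma}\label{lem:concave}
The function $F$ is concave. In particular, $q_{t-s}\le e^{\lambda_ts}q_t$ for $s\le t$, and $Q_t[Y_\theta]\ge e^{-\lambda_t\theta}$. If $w:[0,\infty)\to[0,1]$ is continuous, nonincreasing and integrable, then
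\begin{equation}\label{eq:expmom}
Q_t\Big[\exp\Big(l\int w\dd\Lambda_t\Big)\Big]\le\exp\Big(\lambda_t\int_0^\infty w(h)\dd h\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_s(\Pi)$ be the probability of surviving for time $s$ when the initial configuration of traps, relative to the particle, is $\Pi$. The configuration $\Pi$ relative to $X_s$ at time $s$ is Poisson with intensity $l$. Given $\Pi$, the backward and forward increments of the particle and of all the traps are independent Brownian motions. Hence
\[q_{s+h}=\mathbb E[\psi_s(\Pi)\psi_h(\Pi)]\le(q_{2s}q_{2h})^{1/2}.\]
So $F$ is midpoint concave and, being monotone, concave. The two stated consequences follow since $F(0)\geq0$.

Let $k(h):=l\Lambda_t([0,h]\times\mathbb R^d)$. This equals $l(V_t-V_{t-h})$ for $h<t$, and $lV_t$ for $h\ge t$. In both cases $Q_t[e^{k(h)-\lambda_th}]\le1$. Moreover,
\[l\int w\dd\Lambda_t-\lambda_t\int_0^\infty w(h)\dd h=\int_0^\infty(k(h)-\lambda_th)\,(-\mathrm dw(h)).\]
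Since $-\mathrm dw$ has total mass at most $1$, Jensen's inequality gives \eqref{eq:expmom}.
\end{proof}

Define
\[N_t(s,R):=l\int_{B(X_t,R)}(\varphi_s*\rho_t)(y)\dd y,\]
with $\varphi_0*\rho_t:=\rho_t$. This is the mean number of centers in $B(X_t,R)$ at time $t+s$, given $X$ and survival up to $t$. By \eqref{eq:hole} and Lemma~\ref{lem:concave},
\begin{equation}\label{eq:hN}
h_t(s)\le q_t\,e^{\lambda_ts}\,Q_{t-s}\big[e^{-N_{t-s}(s,(1-\delta)vs)}\big],\qquad s_0\le s\le t.
\end{equation}

\begin{lemma}[Large clearings]\label{lem:crude}
Let $R$ be large and $\theta:=(R/\log R)^2$. For all $t\geq0$ and $s\le\theta$,
\[Q_t\big[e^{-N_t(s,R)}\big]\le3\,e^{-(F(t+\theta)-F(t))/2}.\]
\end{lemma}

\begin{proof}
Write $N=N_t(s,R)$. A trap started in $B(X_t,R/2)$ is in $B(X_t,R)$ after time $s$ with probability at least $1/2$. Thus $l\int_{B(X_t,R/2)}\rho_t\le2N$. With probability at least $1/2$, the particle stays in $B(X_t,R/8)$ for the additional time $\theta$. If it does, the Gaussian tail bound shows that the trajectories which start outside $B(X_t,R/2)$ and have a contact with it have mass at most $1/l$. So $Y_\theta\ge\frac12e^{-2N-1}$. Now use \eqref{eq:Y} and the Cauchy--Schwarz inequality.
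\end{proof}

In the plane we need a sharp version. From here on,
\[L:=\log t,\qquad a:=\frac{\log L}{L}.\]

\begin{proposition}[Planar clearings]\label{prop:planar}
Let $d=2$ and $0<\eta<1/100$. There are an absolute constant $C$ and a constant $c_\eta>0$ such that, for all large $t$ and all $L^{1-\eta}\le R\le L^{1+\eta}$,
\begin{align}
&Q_t\big[e^{-N_t(s,R)}\big]\le\exp\big[-(\tfrac32-C\eta)\,l\pi R^2a\big]+\exp\big[-\eta lL^{1+3\eta}\big]\quad\text{for }0\le s\le R^2,\label{eq:upper}\\
&Q_t\big(N_t(0,R)\le(\tfrac32+6\eta)\,l\pi R^2a\big)\ge c_\eta .\label{eq:lower}
\end{align}
\end{proposition}

The constant $\frac32=\frac12+1$ arises as follows. Over times shorter than $L$, it does not pay for the particle to restrict its motion, and a trap moves relative to it with twice the usual diffusivity. Over times between $L$ and $L^2$, the particle can afford to stay nearly still.

\begin{proof}
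By Theorem~B, $\lambda_t\sim2\pi l/L$. For a probability density $\mu$, write $\rho[\mu]:=\int\rho_t(X_t+y)\mu(y)\dd y$. By \eqref{eq:rho},
\begin{equation}\label{eq:compare}
\rho[\mu]-\rho[\nu]\le\int w\dd\Lambda_t\quad\text{whenever}\quad\varphi_h*\nu-\varphi_h*\mu\le w(h)\ \text{ for all }h>0 .
\end{equation}
We shall use that $\varphi_h\le1/(2\pi h)$, $|\nabla\varphi_h|\le Ch^{-3/2}$ and $|\nabla^2\varphi_h|\le Ch^{-2}$. By the last bound,
\begin{equation}\label{eq:taylor}
\|\varphi_h*\mu-\varphi_h\|_\infty\le Ch^{-2}\int|y|^2\mu(y)\dd y\qquad\text{if $\mu$ is centered}.
\end{equation}
Let $X'_s:=X_{t+s}-X_t$. Let $P^\rho$ and $E^\rho$ refer to the $\sigma$-finite law of a trap $\xi_s=y+B_s$, where $y$ has density $\rho_t(X_t+y)$ and $B$ is a Brownian motion.

\medskip
{\bf (a) Proof of \eqref{eq:upper}.} We first show that a low density would make further survival too easy. Put $\theta:=L^{2+3\eta}$ and $\gamma:=L^{-1-\eta}$. Change the law of $X'$ to that of the Ornstein--Uhlenbeck process with drift $-\gamma X'_s$, and in this part let $P^\rho$ include the average over $X'$. The relative entropy of this law on $[0,\theta]$ is $\frac12\gamma^2\int_0^\theta E|X_s'|^2\dd s\le\gamma\theta/2$. If $\zeta$ is the time of the first contact between $\xi$ and $X'$, Jensen's inequality gives
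\begin{equation}\label{eq:jensen}
-\log Y_\theta\le\gamma\theta/2+l\,P^\rho(\zeta\le\theta).
\end{equation}

We bound the last term by the classical occupation time method, as in \cite[Sect.~3]{PSSS}. Let $J$ be the total time spent in contact during $[0,(1+\eta)\theta]$. Then
\[E^\rho[J]=(1+\eta)\,\theta\,\pi r^2\rho[\mu].\]
Here $\mu$ is the density of $X'_s-B_s+z$, with $s$ uniform on $[0,(1+\eta)\theta]$ and $z$ uniform on $B(0,r)$. It is deterministic and centered, with second moment at most $C\theta$.

Suppose that $\zeta\le\theta$ and $|X'_\zeta|\le L^{1/2+\eta}$. Given the past at time $\zeta$, the vector $\xi_{\zeta+h}-X'_{\zeta+h}$ is Gaussian. Its covariance is $\big(h+\frac{1-e^{-2\gamma h}}{2\gamma}\big)\mathrm{Id}$, and its mean has norm at most $r+L^{1/2+\eta}\min\{1,\gamma h\}$. The variance is $(2+o(1))h$ for $h\in[L^\eta,L^{1-\eta}]$, and $(1+o(1))h$ for $h\in[L^{1+3\eta},L^2]$. On both intervals the mean is $o(\sqrt h)$, uniformly. As $L^2\le\eta\theta$, the conditional expectation of $J$ is at least
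\[(1-o(1))\,\pi r^2\Big(\frac{1-2\eta}{4\pi}+\frac{1-3\eta}{2\pi}\Big)\log L\ge\pi r^2\Big(\frac32-5\eta\Big)\frac{\log L}{2\pi}.\]
The event $\{\sup_{s\le\theta}|X_s'|>L^{1/2+\eta}\}$ has probability at most $C\theta e^{-cL^\eta}$. Given $X'$ and $B$, the starting points $y$ with $\zeta\le\theta$ lie in a disc of radius $r+\sup_{s\le\theta}|X'_s-B_s|$. Since $\rho_t\le1$, the Cauchy--Schwarz inequality shows that this event contributes $o(1)$ to $P^\rho(\zeta\le\theta)$. Consequently,
\[P^\rho(\zeta\le\theta)\le\frac{2\pi(1+\eta)\,\theta\,\rho[\mu]}{(\frac32-5\eta)\log L}+o(1).\]
Together with \eqref{eq:jensen}, this shows that
\[Y_\theta\ge\exp[-(1-2\eta+o(1))\,2\pi l\theta/L]\qquad\text{on }\{\rho[\mu]\le(\tfrac32-10\eta)a\}.\]
On the other hand, concavity and Theorem~B give
\[F(t+\theta)-F(t)\ge\frac\theta t\,(F(2t)-F(t))=(1+o(1))\,2\pi l\theta/L.\]
By \eqref{eq:Y} and Markov's inequality,
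\begin{equation}\label{eq:step1}
Q_t\big(\rho[\mu]\le(\tfrac32-10\eta)a\big)\le e^{-\eta l\theta/L}.
\end{equation}

We now pass from scale $\sqrt\theta$ to scale $R$. Let $\nu$ be the convolution of $\varphi_s$ with the uniform density on $B(0,R)$, so that $N_t(s,R)=l\pi R^2\rho[\nu]$. By \eqref{eq:taylor},
\[\pi R^2(\varphi_h*\nu-\varphi_h*\mu)\le w(h):=\min\{1,\ R^2/(2h),\ CR^2\theta/h^2\}.\]
Thus $N_t(s,R)\ge l\pi R^2\rho[\mu]-l\int w\dd\Lambda_t$ by \eqref{eq:compare}. Since $1\le\theta/R^2\le L^{5\eta}$,
\[\lambda_t\int_0^\infty w(h)\dd h\le C\lambda_tR^2\big(1+\log(\theta/R^2)\big)\le C\eta\,l\pi R^2a .\]
So \eqref{eq:upper} follows from \eqref{eq:step1} and \eqref{eq:expmom}.

\medskip
{\bf (b) Proof of \eqref{eq:lower}.} Here we show that a high density would make further survival too hard. Fix $b$ with $e^{-\eta b}\le1/4$, and now put $\theta:=bL/(2\pi l)$. By Lemma~\ref{lem:concave}, $Q_t[Y_\theta]\ge e^{-b+o(1)}$. As $Y_\theta\le1$, we have $Q_t(Y_\theta\ge e^{-b}/2)\ge e^{-b}/3$. Let
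\[w_1(h):=\frac{\sqrt\theta}{(h+\theta)^{3/2}},\qquad w_2(h):=\min\Big\{\frac1{2\pi(h+\theta)},\ \frac{CR^2}{h^2}\Big\}.\]
Then $w_i(0)=O(1/L)$, $\int w_1=2$, and $\int w_2\le(1+2\eta)(\log L)/(2\pi)+O(1)$. Apply \eqref{eq:expmom} to $w_i/w_i(0)$. By Markov's inequality, each of the two bounds
\[l\int w_i\dd\Lambda_t\le\lambda_t\int_0^\infty w_i(h)\dd h+(b+3)\,w_i(0)\]
fails with probability at most $e^{-b-3}$. So with $Q_t$-probability at least $e^{-b}/5$,
\begin{equation}\label{eq:good}
Y_\theta\ge e^{-b}/2,\qquad\int w_1\dd\Lambda_t=O(1/L),\qquad\int w_2\dd\Lambda_t\le(1+3\eta)a .
\end{equation}
We work on this event. Let $\nu$ be the uniform density on $B(0,R)$. By \eqref{eq:taylor}, $\varphi_{h+\theta}-\varphi_h*\nu\le w_2(h)$. Hence $\rho[\nu]\le\rho[\varphi_\theta]+(1+3\eta)a$, and it remains to prove that
\begin{equation}\label{eq:half}
\rho[\varphi_\theta]\le(1+6\eta)\,a/2 .
\end{equation}

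Suppose that \eqref{eq:half} fails. For $\eta\theta\le s\le\theta$ and $|y|\le\sqrt{\theta\log L}$, the derivative bounds give
\[\varphi_{h+s}(\cdot-y)-\varphi_{h+\theta}\le C_\eta\sqrt{\log L}\;w_1(h).\]
Since $\sqrt{\log L}/L=o(a)$, it follows from \eqref{eq:compare} and \eqref{eq:good} that, for such $s$ and $y$,
\begin{equation}\label{eq:dense}
(\varphi_s*\rho_t)(X_t+y)\ge(1+5\eta)\,a/2 .
\end{equation}
Let $X'$ be a standard Brownian motion, and consider the closed set
\[\mathcal G:=\Big\{s\in[\eta\theta,\theta]:\ \int_1^\theta\varphi_h(X'_{s+h}-X'_s)\dd h\le(1+\eta)\frac{\log L}{4\pi}\Big\}.\]
The ergodic theorem for the stationary process $x\mapsto e^{-x/2}B_{e^x}$ gives
\[\frac1{\log\theta}\int_1^\theta\varphi_h(B_h)\dd h\to\frac1{2\pi}E\big[e^{-|B_1|^2/2}\big]=\frac1{4\pi}\quad\text{a.s.}\]
Thus the expected length of $[\eta\theta,\theta]\setminus\mathcal G$ is $o(\theta)$. With probability $1-o(1)$, therefore, $|\mathcal G|\ge(1-2\eta)\theta$ and $r+\sup_{s\le\theta}|X'_s|\le\sqrt{\theta\log L}$.

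Fix such a path $X'$. Let $J$ be the Lebesgue measure of the set of contact times in $\mathcal G$, and let $\zeta$ be the first of these times. By \eqref{eq:dense},
\[E^\rho[J]\ge(1-2\eta)\,\theta\,\pi r^2(1+5\eta)\,a/2 .\]
On $\{\zeta<\infty\}$, the conditional expectation of $J$ given the past of $\xi$ at time $\zeta$ is at most
\[1+\pi r^2\int_1^\theta\big(\varphi_h(X'_{\zeta+h}-X'_\zeta)+Crh^{-3/2}\big)\dd h\le\pi r^2(1+\eta+o(1))\frac{\log L}{4\pi}.\]
Dividing, we obtain
\[l(V_{t+\theta}-V_t)\ge lP^\rho(\zeta<\infty)\ge\frac{(1-2\eta)(1+5\eta)}{1+\eta+o(1)}\,b\ge(1+\eta)b .\]
Hence $Y_\theta\le o(1)+e^{-(1+\eta)b}<e^{-b}/2$, which contradicts \eqref{eq:good}.
\end{proof}

\section{Proof of the survival theorems}\label{sec:proofs}

In each case we bound $\PP(\St)$ from below by an explicit strategy, and compare the result with Lemma~\ref{lem:red}, for a fixed $\eps$. The statements about $|Z(t)|$ then follow from Lemma~\ref{lem:red}(c).

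\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:moving}}

\medskip
\noindent\underline{The case $d=1$}.

\smallskip
For $|\delta|<1/2$, put
\[\Psi_\delta(y):=2l\,E\big[|\chi|\vee(1-\delta)y\big]-2l_{cr}y .\]
We associate with $s\in[0,t]$ the number $y=vs/\sqrt t$, so that $\beta s=2l_{cr}y\sqrt t$. Let $B$ be a Brownian motion and $B^*_t:=\max_{h\le t}B_h$, which has the law of $\sqrt t\,|\chi|$.

Let $\delta>0$ and $R=(1-\delta)vs$. Given $X$, the event in \eqref{eq:hole} has probability at most $\exp(-l\,E|I\cup I'|)$, where the expectation is over $B$ and
\[I:=\{X_h-B_h:h\le t-s\},\qquad I':=X_{t-s}-B_t+[-R,R].\]
These are intervals, and the gap between them is at most $(|B_t-B_{t-s}|-R)_+$. The expected diameter of $I\cup I'$ is a convex and even function of the path $X$, so it is smallest for $X\equiv0$. (This is a form of the Pascal principle; see \cite{DGRS,PSSS,PS}.) For $X\equiv0$, time reversal shows that it equals
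\[2E\Big[R\vee\max_{s\le h\le t}B_h\Big]\ge2E[R\vee B_t^*]-2E[(B^*_s-R)_+].\]
Since $R\ge vs/2$, the last term and the expected gap are bounded uniformly in $s$. We conclude that
\begin{equation}\label{eq:1up}
e^{\beta s}h_t(s)\le C\exp\big[-\sqrt t\,\Psi_\delta(y)\big]
\end{equation}
for $s\geq s_0$. The same convexity argument gives $q_t\le\exp[-\sqrt t\,\Psi_\delta(0)]$. Hence \eqref{eq:1up} also holds for $s\le s_0$, because $h_t(s)\le q_{t-s}$.

For the lower bound, let $s=s(t)\to\infty$. Ask that the initial particle does not branch and stays in $[-t^{1/3},t^{1/3}]$ until time $t-s$. Ask also that its descendants stay within $(1+\delta)vs$ of $X_{t-s}$ until time $t$. By \eqref{eq:outer}, this has probability at least $\exp[-\beta(t-s)-Ct^{1/3}]$. By time reversal, the trap trajectories that come within $r$ of the space-time region so allowed have mass at most
\[2E[B_t^*\vee(1+\delta)vs]+2E[B_s^*]+2(t^{1/3}+r).\]
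Therefore
\begin{equation}\label{eq:1low}
e^{\beta t}\,\PP(\St)\ge\exp\big[-\sqrt t\,\Psi_{-\delta}(y)-C(t^{1/3}+\sqrt s)\big].
\end{equation}

Let $l>l_{cr}$. Then $\Psi_0'(y)=2lP(|\chi|\le y)-2l_{cr}$. So $\Psi_0$ is strictly convex, grows linearly, and has its minimum at $y_*$, where
\[\Psi_0(y_*)=2lE\big[|\chi|;|\chi|>y_*\big]=l\sqrt{8/\pi}\,e^{-y_*^2/2}.\]
Also $|\Psi_{\pm\delta}(y)-\Psi_0(y)|\le2l\delta y$. Given a neighborhood of $y_*$, the infimum of $\Psi_\delta$ outside it therefore exceeds $\Psi_{-\delta}(y_*)$ when $\delta$ is small. The claims follow from Lemma~\ref{lem:red}, \eqref{eq:1up}, and \eqref{eq:1low} with $y=y_*$, on letting $\delta\to0$.

Let $l<l_{cr}$, that is, $2lv<\beta$. Then \eqref{eq:1low} with $s=t$ gives $\PP(\St)\ge e^{-2l(1+\delta)vt-o(t)}$, while \eqref{eq:1up} gives $e^{\beta s}h_t(s)\le Ce^{(\beta-2l(1-\delta)v)s}$. The claims follow in the same way.

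\bigskip
\noindent\underline{The case $d=2$}.

\smallskip
Put $s_*:=1/(6\pi lma)$, so that
\[\tfrac32\,l\pi(vs)^2a=\frac{\beta s^2}{2s_*}.\]
Fix a small $\eta>0$. In expressions of the form $C\eta$, the constant $C$ does not depend on $\eta$.

For the lower bound, let $R=(1+2\eta)vs_*$ and $x=X_{t-s_*}$. We use the following strategy:
\begin{itemize}
\item the initial particle survives without branching until time $t-s_*$;
\item at that time $B(x,R)$ contains no trap center;
\item no center enters $B(x,(1+\eta)vs_*+r)$ from outside $B(x,R)$ by time $t$;
\item all descendants stay in $B(x,(1+\eta)vs_*)$ until time $t$.
\end{itemize}
The first event has probability $e^{-\beta(t-s_*)}q_{t-s_*}\ge e^{-\beta(t-s_*)}q_t$. By \eqref{eq:lower} at time $t-s_*$, the second has conditional probability at least $c_\eta\exp[-(1+C\eta)\beta s_*/2]$. The last two have conditional probability $1-o(1)$, by the Gaussian tail bound and \eqref{eq:outer}. Hence
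\begin{equation}\label{eq:2low}
e^{\beta t}\,\PP(\St)\ge q_t\exp[(1-C\eta)\beta s_*/2].
\end{equation}

For the upper bound we use \eqref{eq:hN} with $\delta=\eta$, and $\lambda_t\to0$. We claim that, for large $t$,
\[\frac{e^{\beta s}h_t(s)}{q_t}\le\begin{cases}\exp[(1+\eta)\beta s_*/4],&0\le s\le s_*/4,\\[2pt]
\exp\big[(1+\eta)\beta s-(1-C\eta)\frac{\beta s^2}{2s_*}\big]+1,&s_*/4\le s\le L^{1+\eta/2},\\[2pt]
e^{-s},&L^{1+\eta/2}\le s\le t.\end{cases}\]
The first line follows from $h_t(s)\le q_{t-s}\le e^{\lambda_ts}q_t$. The second follows from \eqref{eq:upper} at time $t-s$. For the third, note that for $t'\le t$ and $\theta\le t^3$, concavity and Theorem~B give
\[F(t'+\theta)-F(t')\ge\theta\,\frac{F(4t^3)-F(2t^3)}{2t^3}\ge\frac{c\,\theta}L .\]
So Lemma~\ref{lem:crude} yields the bound $3\exp[2\beta s-cs^2/(L\log^2s)]$, which is at most $e^{-s}$ in the third range.

Now
\[\beta s-\frac{\beta s^2}{2s_*}=\frac{\beta s_*}2\Big(1-\Big(\frac s{s_*}-1\Big)^2\Big),\]
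and the first two ranges have length $e^{o(s_*)}$. Thus $\int_0^te^{\beta s}h_t(s)\dd s\le q_t\exp[(1+C\eta)\beta s_*/2]$. By Lemma~\ref{lem:red}(b) and \eqref{eq:2low}, this gives the asymptotics of $\PP(\St)$.

Next, let $0<\delta'<1/2$ and let $\eta$ be small enough in terms of $\delta'$. Then the integral over $\{|s/s_*-1|>\delta'\}$ is at most $q_t\exp[(1-\delta'^2/2)\beta s_*/2]$. Both this quantity and $q_t$ are negligible compared with \eqref{eq:2low}. By Lemma~\ref{lem:red}(a), $D_t\sim s_*$.

\bigskip
\noindent\underline{The case $d\ge3$}.

\smallskip
By Theorem~B and concavity, $\lambda_t\le C$ for $t\geq1$, and $F(t'+\theta)-F(t')\ge c\,\theta$ for all $t',\theta\ge0$. So \eqref{eq:hN} and Lemma~\ref{lem:crude} give
\[e^{\beta s}h_t(s)\le Cq_t\exp\big[Cs-cs^2/\log^2(2+s)\big],\qquad0\le s\le t .\]
The exponential is integrable over $[0,\infty)$ and does not depend on $t$. All the claims follow from Lemma~\ref{lem:red}.\qed

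\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:drift}}

Put $U(x):=2\kappa|x|^d/d$, $b:=l/l_{cr}$ and $s_*:=(\log t)/(\beta m)$. Let $\mathcal O(s)$ be the ball $\{U\le\beta ms\}$. It contains no trap center with probability exactly $e^{-b\beta s}$. The motion is reversible with respect to a probability measure $\varpi$ whose density is proportional to $e^{-2W}=e^{-(1+o(1))U}$. Let $\mathcal L$ be its generator, and fix a small $\delta>0$.

We need two estimates. First, a direct computation gives $\mathcal Le^{(1-\delta)U}\le C-e^{(1-\delta)U}$. Hence $\sup_hE[e^{(1-\delta)U(X_h)}]<\infty$, and by optional stopping,
\begin{equation}\label{eq:exit}
P\Big(\sup_{h\le h'\le h+s}U(X_{h'})>x\Big)\le C(1+s)\,e^{-(1-\delta)x}\qquad\text{for all }h,s,x\ge0 .
\end{equation}
Second, for $R\ge2$,
\begin{equation}\label{eq:hit}
P_x(X_h\in B(y,r))\ge c\,\varpi(B(y,r))\qquad\text{if }|x|,|y|\le R\text{ and }h\ge C\log R .
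\end{equation}
Indeed, $\mathcal L|x|^2\le C-c|x|^2$ because $d\geq2$. So a particle started in $B(0,R+r)$ lies in a certain fixed ball at time $(h-1)/2$ with probability at least $1/2$. The transition density with respect to $\varpi$ is symmetric, and at time $1$ it is bounded below when both arguments lie in that fixed ball. The Chapman--Kolmogorov equation now gives \eqref{eq:hit}.

\smallskip
\emph{Lower bound.} Let $s=t$ if $b<1$, and $s=s_*$ if $b>1$. In both cases $t\le e^{\beta ms}$ for large $t$. Suppose that there is no branching before time $t-s$. By \eqref{eq:exit} and the first moment bound, some particle then leaves $\mathcal O((1+2\delta)s)$ by time $t$ with probability at most
\[C\big(1+t+(1+s)e^{\beta ms}\big)\,e^{-(1-\delta)(1+2\delta)\beta ms}\to0 .\]
Requiring also that $\mathcal O((1+3\delta)s)$ contain no center, we get
\begin{equation}\label{eq:3low}
e^{\beta t}\,\PP(\St)\ge\tfrac12\exp\big[\beta s-(1+3\delta)b\beta s\big].
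\end{equation}

\smallskip
\emph{Upper bound.} We claim that, for large $t$ and all $0\le s\le t$,
\begin{equation}\label{eq:3up}
q_t\le2e^{-(1-\delta)b\beta s_*},\qquad h_t(s)\le2e^{-(1-\delta)b\beta(s\vee s_*)} .
\end{equation}

Suppose that there is a center in $\mathcal O((1-\delta)s_*)$. Observe $X$ at the multiples of $C\log t$. By \eqref{eq:hit}, as long as $X$ stays in $B(0,t)$, each observation finds it in that trap with conditional probability at least $t^{-1+\delta/2}$. Together with \eqref{eq:exit}, this shows that $X$ survives up to time $t/2$ with a probability smaller than any power of $t$. Hence $q_{t/2}\le2e^{-(1-\delta)b\beta s_*}$. This proves the first bound in \eqref{eq:3up}, and the second for $s\le s_*$.

Now let $s\ge s_*$. Suppose that $|X_{t-s}|\le s$ and that there is a center in $\mathcal O((1-\delta)s)$. Start a new process from $X_{t-s}$ and run it for time $s-C\log s$. With probability $1-o(1)$, it then has at least $e^{(1-\delta/4)\beta ms}$ particles. Given the genealogy, each of them lies in $B(0,s)$ with probability $1-o(1)$. By Markov's inequality, at least half of them do so, with probability $1-o(1)$. By \eqref{eq:hit}, each of these has, independently, a descendant in the trap after the remaining time $C\log s$ with probability at least $e^{-(1-\delta/2)\beta ms}$. Thus $u_{t-s}\le\eps$ for large $t$. Since $P(|X_{t-s}|>s)\le Ce^{-cs^2}$ by \eqref{eq:exit}, we obtain \eqref{eq:3up}.

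\smallskip
For small $\delta$, the function $s\mapsto\beta s-(1-\delta)b\beta(s\vee s_*)$ is piecewise linear, with slopes bounded away from zero uniformly in $\delta$. Its maximum on $[0,t]$ is at $t$ if $b<1$, and at $s_*$ if $b>1$. Comparing with \eqref{eq:3low} in Lemma~\ref{lem:red} and letting $\delta\to0$ proves the theorem.\qed

\section{Extension to the case $p_0>0$}\label{sec:death}

Let $\beta$ and the offspring law be constant and supercritical, now with $p_0>0$. Let $f$ be the generating function, $\bar q<1$ the extinction probability, and $\alpha:=1-f'(\bar q)$. We condition on non-extinction and use the skeleton decomposition; see \cite{OCE}. A skeleton particle is one with an infinite line of descent. At rate $\beta\alpha$ it has two or more skeleton children, possibly along with doomed ones. At rate $\beta(1-\alpha)$ it has exactly one skeleton child, which we identify with its parent. The doomed children start finite trees.

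Let $\tau$ be the first time at which there are at least two skeleton particles. Let $(\mathcal F_s)$ be the augmented filtration generated by the path of the initial skeleton particle and by the complete finite trees that it has emitted. As before, we continue this path and these emissions beyond $\tau$.

\begin{theorem}[One skeleton particle]
Fix any trap field and any $t>0$, and let $P$ be the law conditioned on non-extinction. Then the inequalities of Theorem~\ref{thm:main} hold for $S=\St$, with $A_s=\beta\alpha s$ and $u_s=P(\St\mid\mathcal F_s,\ \tau>s)$.
\end{theorem}

\begin{proof}
The time $\tau$ is exponential with rate $\beta\alpha$, and is independent of $\mathcal F_\infty$. If the path up to $s$ or a tree emitted by time $s$ violates $\St$, then $g_s=u_s=0$. Otherwise $u_s$ is the probability that a process started at $(s,X_s)$, conditioned on non-extinction, avoids the traps up to time $t$. A branching of the skeleton at time $s$ starts at least two independent such processes, and the doomed children can only lower the probability of $\St$. Hence $g_s\le u_s^2$. The proof of the inequalities in Theorem~\ref{thm:main} used only this bound and the decomposition at $\tau$, so it applies without change.
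\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AW} D.~G. Aronson and H.~F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.} 30 (1978), 33--76.
\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.
\bibitem{BH} Y.~Bai and L.~Hartung. Refined large deviation principle for branching Brownian motion conditioned to have a low maximum. arXiv:2102.09513.
\bibitem{BGMS} N.~Berestycki, N.~Gantert, P.~M\"orters and N.~Sidorova. Galton--Watson trees with vanishing martingale limit. arXiv:1204.3080.
\bibitem{BB} A.~J. Bray and R.~A. Blythe. Exact asymptotics for one-dimensional diffusion with mobile traps. \emph{Phys. Rev. Lett.} 89 (2002), 150601.
\bibitem{CHM} X.~Chen, H.~He and B.~Mallein. Branching Brownian motion conditioned on small maximum. arXiv:2007.00405.
\bibitem{DS} B.~Derrida and Z.~Shi. Slower deviations of the branching Brownian motion and of branching random walks. \emph{J. Phys. A} 50 (2017), 344001.
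\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan. Asymptotics for the Wiener sausage. \emph{Comm. Pure Appl. Math.} 28 (1975), 525--565.
\bibitem{DGRS} A.~Drewitz, J.~G\"artner, A.~F. Ram\'irez and R.~Sun. Survival probability of a random walk among a Poisson system of moving traps. arXiv:1010.3958.
\bibitem{E2000} J.~Engl\"ander. On the volume of the supercritical super-Brownian sausage conditioned on survival. \emph{Stochastic Process. Appl.} 88 (2000), 225--243.
\bibitem{E2003} J.~Engl\"ander and F.~den Hollander. Survival asymptotics for branching Brownian motion in a Poissonian trap field. \emph{Markov Process. Related Fields} 9 (2003), 363--389.
\bibitem{McK} H.~P. McKean. Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov. \emph{Comm. Pure Appl. Math.} 28 (1975), 323--331.
\bibitem{MO} P.~M\"orters and M.~Ortgiese. Small value probabilities via the branching tree heuristic. \emph{Bernoulli} 14 (2008), 277--299.
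\bibitem{O} M.~\"Oz. Subdiffusivity of Brownian motion among a Poissonian field of moving traps. arXiv:1709.07618.
\bibitem{OCE} M.~\"Oz, M.~\c{C}a\u{g}lar and J.~Engl\"ander. Conditional speed of branching Brownian motion, skeleton decomposition and application to random obstacles. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017), 842--864.
\bibitem{OE} M.~\"Oz and J.~Engl\"ander. Optimal survival strategy for branching Brownian motion in a Poissonian trap field. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019), 1890--1915.
\bibitem{PSSS} Y.~Peres, A.~Sinclair, P.~Sousi and A.~Stauffer. Mobile geometric graphs: detection, coverage and percolation. \emph{Probab. Theory Related Fields} 156 (2013), 273--305.
\bibitem{PS} Y.~Peres and P.~Sousi. An isoperimetric inequality for the Wiener sausage. arXiv:1103.6059.
\bibitem{Pr} P.~Protter. \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2004.
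\bibitem{Re} F.~Redig. An exponential upper bound for the survival probability in a dynamic random trap model. \emph{J. Stat. Phys.} 74 (1994), 815--827.
\end{thebibliography}

\end{document}
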